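\documentclass{elsarticle}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\bbB}{\mathbb B}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbD}{\mathbb D}
\newcommand{\bbK}{\mathbb K}
\newcommand{\bbM}{\mathbb M}
\newcommand{\bbS}{\mathbb S}
\newcommand{\GD}{\Gamma_{\rm D}}
\newcommand{\GN}{\Gamma_{\rm N}}
\newcommand{\hh}{\mathfrak h}
\newcommand{\cW}{\mathcal W}
\newcommand{\Haus}{\mathscr H^{d-1}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dev}{dev}

\begin{document}
\begin{frontmatter}

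\title{Dynamic perfect plasticity with thermal softening:\\
existence of energy-conserving solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study rate-independent plasticity without hardening in a heat-conducting
Kelvin--Voigt solid with inertia and thermal expansion. The yield surface depends
on the local temperature, and the plastic work, which is only a measure, heats the
body. We prove that global energy-conserving weak solutions exist for large data
in every dimension $d\ge2$. They are strong limits of viscoplastic
approximations. No regularization of the temperature, gradient term, or smallness
of the softening is needed.
\end{abstract}

\begin{keyword}
Perfect plasticity \sep thermal softening \sep rate-independence \sep
heat equation with measure data \sep energetic solution \sep existence
\MSC 35Q74 \sep 35K55 \sep 74C05 \sep 74F05 \sep 74H20
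\end{keyword}

\end{frontmatter}

\section{Introduction}\label{s:intro}

A metal loses strength when it is heated, and most of the work spent on deforming
it plastically turns into heat. This feedback is called \emph{thermal softening}.
It concentrates the deformation in thin, hot \emph{shear bands} \cite{Wright}. We
consider it at \emph{small strains}, for a \emph{rate-independent} flow rule
without hardening, that is, for \emph{perfect plasticity}. A band may then
collapse to a slip surface, so the plastic strain rate and the heat it produces
are measures. In the bulk we include \emph{inertia}, Kelvin--Voigt
\emph{viscosity}, \emph{thermal expansion} and heat conduction.

The isothermal theory is classical; see \cite{Suquet,DDM} for quasistatic and
\cite{AL} for dynamic evolutions. In several dimensions, the anisothermal results
fall into two groups.

In the first group the yield stress depends on the temperature, but the flow rule
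is \emph{rate-dependent}, so the plastic strain rate is square integrable. This
group includes the work of Bartels and Roub\'\i\v cek \cite{BR08}, of Herzog,
Meyer and St\"otzner \cite{HMS}, and of Rossi \cite{Rossi}. Rossi also passes to
perfect plasticity, in a slow-loading limit in which the temperature becomes
constant in space.

In the second group the flow rule is rate-independent, but the yield surface
\emph{does not depend on the temperature}. See \cite{Rou10,BR11} for models with
hardening and Roub\'\i\v cek \cite{Rou13} for quasistatic perfect plasticity. The
last paper uses the same rheology as ours.

Temperature-dependent rate-independent plasticity has been treated in one
dimension by hysteresis operators \cite{KS}. Variable yield stresses have also
been treated when they are prescribed \cite{AM}, or when they depend on a damage
variable that a gradient term makes continuous \cite{DRS}. To our knowledge, for
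$d\ge2$ no existence theorem has covered a rate-independent plastic flow rule
whose yield surface depends on the local, unknown temperature.
Theorem~\ref{th:main} provides one.

The difficulty is that the plastic dissipation has the form $k(\theta)|\pi|$,
where the plastic strain rate $\pi$ is a measure and $\theta$ solves a heat
equation with this very measure as its source. Approximate temperatures do not
converge uniformly. The approximate flow may concentrate on small \emph{hot
spots}, where it is cheaper than the limit temperature indicates. Hence the lower
semicontinuity of the dissipation is in doubt. Crismale and Orlando proved
semicontinuity theorems for such products with weights in $W^{1,d}$ \cite{CO18},
and for $\int V(\alpha)\dd|Eu|$ with weights in $W^{1,\gamma}$, $\gamma>1$
\cite{CO20}. These are statements at a fixed time, whereas our rates converge only
weakly in space-time and our yield surfaces are general.

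We start from the method that Rossi and Roub\'\i\v cek \cite{RR}, following
\cite{Rou10}, used for adhesive contact. A stability condition for the limit gives
a \emph{lower} energy estimate. Comparison with the energy balance of the
approximations then forces the dissipation to converge as a measure, so that it
can be inserted into the heat equation. In \cite{RR} the lower semicontinuity of
the dissipation is an input to this comparison. Here we obtain it as an output, by
combining three estimates.
\begin{itemize}
\item[(a)] Plastic flow in a hot spot lowers the dissipation by at most the
product of the spot's temperature gradient and the defect in the velocity. It also
leaves a positive surplus of dissipation inside the spot.
\item[(b)] By the heat equation, this surplus, together with the defect in the
viscous dissipation, controls the square of that temperature gradient.
\item[(c)] By the lower energy estimate, any loss of dissipation controls the
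defect in the kinetic energy.
\end{itemize}
Together these give a Gronwall inequality for the velocity defect, which must
therefore vanish. In (a) we integrate by parts against the weight, as in
\cite{CO18}. In (b) we use the time regularization of Landes \cite{Landes} and a
test function familiar from parabolic equations with measure data \cite{BDGO}.

Sections~\ref{s:model} and~\ref{s:thermo} present the model and its
thermodynamics. In Section~\ref{s:sol} we pass to the enthalpy and define
solutions, and in Section~\ref{s:main} we state the result. Section~\ref{s:reg}
treats the viscoplastic regularization, Section~\ref{s:lower} the lower energy
estimate, and Section~\ref{s:limit} the passage to the limit.

\section{The model}\label{s:model}

The body occupies a bounded Lipschitz domain $\Omega\subset\R^d$, $d\ge2$. It is
free on a closed set $\GN\subset\partial\Omega$ and clamped on
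$\GD=\partial\Omega\setminus\GN$. Either part may be empty. We assume that every
point of $\partial\Omega$ has a neighbourhood $U$ and a nonempty open cone
$\mathcal C$ such that, for all sufficiently small $y\in\mathcal C$,
\begin{equation}\label{geom}
\big((U\cap\overline\Omega)+y\big)\cap\overline{\GD}=\emptyset,\qquad
\big((U\cap\GN)+y\big)\cap\overline\Omega=\emptyset .
\end{equation}
This holds whenever $\GD$ is a union of components of $\partial\Omega$: take an
inward cone on $\GD$ and an outward cone on $\GN$. It also holds for a right
cylinder with clamped bases and a free lateral surface. We fix $T>0$ and set
$Q=(0,T)\times\Omega$.

Let $\bbS$ be the space of symmetric $d\times d$ matrices, $\bbS_0$ its trace-free
subspace, $\dev$ the orthogonal projection onto $\bbS_0$, and $B$ the closed unit
ball of $\bbS_0$. The \emph{state variables} are the velocity $v$, the elastic
strain $e\in\bbS$ and the temperature $\theta$. The plastic strain rate is
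$\pi\in\bbS_0$. Displacement and plastic strain are recovered by integrating $v$
and $\pi$ in time. We write $E(v)=\frac12(\nabla v+\nabla v^\top)$.

\paragraph{Classical formulation}
Given convex \emph{elastic domains} $K_0(\theta)\subset\bbS_0$, we consider
\begin{subequations}\label{system}
\begin{align}
&\varrho\dot v-\Div\sigma=f,\qquad \sigma=\bbD\dot e+\bbC e-\theta\bbB,\\
&E(v)=\dot e+\pi,\\
&\dev\sigma\in K_0(\theta),\qquad
 \sigma{:}\pi=\max_{\tau\in K_0(\theta)}\tau{:}\pi,\label{flow}\\
&c_{\rm v}(\theta)\dot\theta-\Div(\bbK(\theta)\nabla\theta)
 =\bbD\dot e{:}\dot e+\sigma{:}\pi-\theta\bbB{:}\dot e+g\label{heat}
\end{align}
in $Q$, with the boundary conditions
\begin{equation}
v=0\ \text{ on }\GD,\qquad \sigma\nu=0\ \text{ on }\GN,\qquad
\bbK(\theta)\nabla\theta\cdot\nu=0\ \text{ on }\partial\Omega
\end{equation}
\end{subequations}
and initial data $(v_0,e_0,\theta_0)$. Here $\varrho$ is the density, $\bbC$ and
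$\bbD$ are the elastic and viscous moduli, and $\bbB\in\bbS$ describes thermal
expansion. Further, $c_{\rm v}$ is the heat capacity, $\bbK$ the conductivity, $f$
the body force, $g$ a heat source, and $\nu$ the outer normal. Condition
\eqref{flow} is the Prandtl--Reuss flow rule, written as the principle of maximal
plastic work.

\section{Thermodynamics of the model and various remarks}\label{s:thermo}

System \eqref{system} derives from the \emph{free energy}
$\frac12\bbC e{:}e-\theta\bbB{:}e-\psi_0(\theta)$, with
$c_{\rm v}=\theta\psi_0''$, and from the \emph{dissipation rate}
$\xi=\bbD\dot e{:}\dot e+\sigma{:}\pi$. The entropy is
$\eta=\bbB{:}e+\psi_0'(\theta)$, and \eqref{heat} is the entropy equation
$\theta\dot\eta=\xi+\Div(\bbK\nabla\theta)+g$. If $0\in K_0(\theta)$, then
$\xi\ge0$. Smooth solutions with $\theta>0$ and $g\ge0$ therefore satisfy the
Clausius--Duhem inequality. They also satisfy the \emph{total energy balance}
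\[
\frac{\rm d}{{\rm d}t}\int_\Omega\Big(\frac\varrho2|v|^2+\frac12\bbC e{:}e
+\int_0^\theta c_{\rm v}(s)\dd s\Big)\dd x=\int_\Omega(f\cdot v+g)\dd x .
\]

\begin{remark}[Rheology]
As in \cite{Rou13,DRS}, the viscosity acts on the elastic strain alone. It does
not regularize $\pi$ or $v$, and it does not prevent slip surfaces.
\end{remark}

\begin{remark}[Yield surfaces]
The standard example is the von Mises domain $K_0(\theta)=k(\theta)B$, with
$k(\theta)=\max\{k_*,k^*(1-(\theta/\theta_{\rm m})^m)\}$ and $m\ge1$. This is a
Johnson--Cook softening law with a residual strength $k_*>0$. We also allow Tresca
and anisotropic domains, and the shape of $K_0(\theta)$ may change with $\theta$.
\end{remark}

\section{Enthalpy transformation and energetic solution}\label{s:sol}

As in \cite{RR}, we replace $\theta$ by the \emph{enthalpy}
$w=\int_0^\theta c_{\rm v}(s)\dd s$. Let $\theta=\Theta(w)$ be the inverse
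relation, extended by $\Theta(s)=0$ for $s<0$. Put
\[
\bbM(s)=\frac{\bbK(\Theta(s))}{c_{\rm v}(\Theta(s))},\qquad
K(s)=K_0(\Theta(s)),\qquad H(s,\zeta)=\max_{\tau\in K(s)}\tau{:}\zeta .
\]
We write $T_a(s)=\max\{-a,\min\{s,a\}\}$ and
$V=\{\phi\in H^1(\Omega;\R^d):\phi=0\text{ on }\GD\}$. We fix an exponent
$r\in(1,\frac{d+2}{d+1})$. Integrals over $Q$ are taken with respect to
$\dd x\dd t$ unless another measure is shown. ``Vanishing near $\GN$'' always
refers to a neighbourhood that does not depend on time.

\medskip\noindent\textbf{Data qualification.}
With $w_0$ denoting the enthalpy of $\theta_0$, we assume
\begin{equation}\label{data}
\begin{gathered}
f\in L^2(Q;\R^d),\qquad 0\le g\in L^1(Q),\\
v_0\in L^2(\Omega;\R^d),\qquad e_0\in L^2(\Omega;\bbS),\qquad
0\le w_0\in L^1(\Omega).
\end{gathered}
\end{equation}

We call a triple $(v,e,\pi)$ \emph{admissible} if
\begin{itemize}
\item $v\in L^\infty(0,T;L^2(\Omega;\R^d))$ and
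$e\in H^1(0,T;L^2(\Omega;\bbS))$;
\item $\pi$ is a finite $\bbS_0$-valued Radon measure on
$[0,T]\times(\Omega\cup\GD)$;
\item for every $\tau\in C^1(\overline Q;\bbS)$ vanishing near $\GN$,
\end{itemize}
\begin{equation}\label{green}
\int\tau{:}\dd\pi=-\int_Q\big(v\cdot\Div\tau+\tau{:}\dot e\big).
\end{equation}
Thus $E(v)=\dot e+\pi$ in $Q$. As usual in perfect plasticity, the body may slip
along $\GD$, and this slip is part of $\pi$.

To evaluate the temperature on slip surfaces we use the precise representative.
For $b\in L^r(0,T;W^{1,r}(\Omega))$, let $\tilde b(t,x)$ be the limit of the means
of $b(t)$ over $\Omega\cap B_\rho(x)$ as $\rho\to0$.

\begin{lemma}\label{l:fine}
Let $(v,e,\pi)$ be admissible.
\begin{itemize}
\item[\rm(i)] We have $\pi=\pi(t)\dd t$, and for a.a.\ $t$ the measure $|\pi(t)|$
vanishes on $\Haus$-null sets.
\item[\rm(ii)] For $b\in L^r(0,T;W^{1,r}(\Omega))$, the function $\tilde b$ is
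defined $|\pi|$-a.e., and $b\mapsto\tilde b$ commutes with Lipschitz compositions.
If $b_n\to b$ in this space, then $\tilde b_n\to\tilde b$ $|\pi|$-a.e.\ along a
subsequence.
\item[\rm(iii)] Formula \eqref{green} holds, with $\tilde\tau$ on the left, for
all bounded $\tau\in L^2(0,T;H^1(\Omega;\bbS))$ vanishing near $\GN$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Take $\tau=\chi(t)\tau_0(x)$ in \eqref{green}. This shows that the time
marginal of $\tau_0{:}\pi$ is absolutely continuous. If $N\subset[0,T]$ is a Borel
null set, it follows that $\pi$ vanishes on all Borel rectangles in
$N\times(\Omega\cup\GD)$. So $|\pi|$ does not charge this set, and disintegration
gives $\pi=\pi(t)\dd t$.

Using countably many $\tau_0$, we find that for a.a.\ $t$ the zero extension of
$v(t)$ has symmetric gradient $\dot e(t)+\pi(t)$ in $\R^d\setminus\GN$. The
symmetric gradient of a function of bounded deformation vanishes on $\Haus$-null
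sets \cite[Sect.~3]{ACD}.

(ii) Extend the functions to $\R^d$. We use three facts from
\cite[Sects.~4.7--4.8]{EG}. A function $b\in W^{1,r}$ has Lebesgue points outside
a set of zero $r$-capacity. Such sets are $\Haus$-null, because $r>1$. The
$r$-capacity of $\{|\tilde b|>a\}$ is at most $Ca^{-r}\|b\|_{W^{1,r}}^r$.

The first two facts and (i) give the first assertion. For the second, choose a
subsequence with $\sum_n\|b_n(t)-b(t)\|^r_{W^{1,r}}<\infty$ for a.a.\ $t$, and
apply the third fact and the Borel--Cantelli argument.

(iii) Approximate $\tau$ in $L^2(0,T;H^1)$ by uniformly bounded smooth fields
vanishing near $\GN$. Then use (ii) and dominated convergence.
\end{proof}

For $w\in L^r(0,T;W^{1,r}(\Omega))$ we can now define the \emph{plastic
dissipation measure}
\begin{equation}\label{defh}
\hh=H\Big(\tilde w,\frac{{\rm d}\pi}{{\rm d}|\pi|}\Big)\,|\pi| .
\end{equation}
For $\sigma\in L^2(Q;\bbS)$ and $\varphi\in C^1(\overline Q)$ with
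$\varphi(T)=0$, we define the \emph{plastic work}
\begin{equation}\label{defW}
\cW(\varphi)=\int_Q\Big(\frac\varrho2|v|^2\dot\varphi-\sigma v\cdot\nabla\varphi
+\varphi\,(f\cdot v-\sigma{:}\dot e)\Big)
+\int_\Omega\frac\varrho2|v_0|^2\varphi(0)\dd x .
\end{equation}

\begin{definition}[Energetic solution]\label{def}
An \emph{energetic solution} of \eqref{system} consists of an admissible triple
$(v,e,\pi)$ with $e(0)=e_0$ and a function
\[
0\le w\in L^\infty(0,T;L^1(\Omega))\cap L^r(0,T;W^{1,r}(\Omega)),
\]
such that $\sigma:=\bbD\dot e+\bbC e-\Theta(w)\bbB\in L^2(Q;\bbS)$ and the
following conditions hold.

\smallskip\noindent(i) \emph{Momentum equation}: for all $\phi\in C^1([0,T];V)$
with $\phi(T)=0$,
\begin{equation}\label{mom}
\int_Q\big(\sigma{:}E(\phi)-\varrho v\cdot\dot\phi\big)
=\int_Qf\cdot\phi+\int_\Omega\varrho v_0\cdot\phi(0)\dd x .
\end{equation}
(ii) \emph{Stability}:
\begin{equation}\label{stab}
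\dev\sigma\in K(w)\quad\text{a.e.\ in }Q .
\end{equation}
(iii) \emph{Local mechanical energy equality}: for all
$\varphi\in C^1(\overline Q)$ vanishing near $t=T$,
\begin{equation}\label{mech}
\cW(\varphi)=\int\varphi\dd\hh .
\end{equation}
(iv) \emph{Enthalpy equation}: for the same $\varphi$,
\begin{multline}\label{enth}
\int_Q\big(\bbM(w)\nabla w\cdot\nabla\varphi-w\dot\varphi\big)
=\int\varphi\dd\hh+\int_\Omega w_0\varphi(0)\dd x\\
+\int_Q\varphi\,\big(\bbD\dot e{:}\dot e-\Theta(w)\bbB{:}\dot e+g\big).
\end{multline}
\end{definition}

\begin{remark}[The flow rule]\label{r:flow}
If $v\in L^2(0,T;V)$, testing \eqref{mom} by $\varphi v$ gives
$\cW(\varphi)=\int_Q\varphi\,\sigma{:}\pi$. In that case
\eqref{stab}--\eqref{mech} are exactly \eqref{flow}. In general, $\cW$ is a
space-time version of the stress--strain pairing of Kohn and Temam \cite{KT}, and
\eqref{mech} is the flow rule as an identity between measures. Condition
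\eqref{stab} plays the role of the semistability condition in \cite{RR}.
\end{remark}

\section{Main results}\label{s:main}

\noindent\textbf{Assumptions.}
Let $\varrho>0$, and let $\bbC,\bbD:\bbS\to\bbS$ be linear, symmetric and positive
definite. We suppose that, with positive constants $c_0,\mathsf m,k_*,k^*,L_0$,
\begin{subequations}\label{ass}
\begin{align}
&c_{\rm v}\text{ is continuous and }
 c_{\rm v}(\theta)\ge c_0(1+\theta)^{\omega-1}\text{ for some }\omega\ge1,\\
&\omega>\tfrac{2d}{d+2}\quad\text{if }\bbB\ne0,\label{ass-om}\\
&\bbM\text{ is bounded and continuous, and }
 \bbM(s)y\cdot y\ge\mathsf m|y|^2,\\
&K_0(\theta)\text{ is closed and convex, and }
 k_*B\subset K_0(\theta)\subset k^*B,\\
&K_0(\theta)\subset K_0(\theta')+L_0|\theta-\theta'|B
\end{align}
\end{subequations}
for all $\theta,\theta'\ge0$, $s\in\R$ and $y\in\R^d$. The exponent in
\eqref{ass-om} is that of \cite{RR}. Without thermal expansion, constant
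$c_{\rm v}$ and $\bbK$ are allowed.

It follows that $\Theta$ is Lipschitz and that
$\Theta(s)\le C(1+s)^{1/\omega}$ for $s\ge0$. With $L=L_0/c_0$ we also have
\begin{equation}\label{Hprop}
k_*|\zeta|\le H(s,\zeta)\le k^*|\zeta|,\qquad
|H(s,\zeta)-H(s',\zeta)|\le L|s-s'|\,|\zeta|
\end{equation}
for $\zeta\in\bbS_0$.

\begin{theorem}[Existence]\label{th:main}
Assume \eqref{geom}, \eqref{data} and \eqref{ass}. Then \eqref{system} has an
energetic solution. It conserves the total energy: for a.a.\ $t\in(0,T)$,
\begin{multline}\label{total}
\int_\Omega\Big(\frac\varrho2|v(t)|^2+\frac12\bbC e(t){:}e(t)+w(t)\Big)\dd x\\
=\int_\Omega\Big(\frac\varrho2|v_0|^2+\frac12\bbC e_0{:}e_0+w_0\Big)\dd x
+\int_0^t\!\!\int_\Omega(f\cdot v+g)\dd x\dd s .
\end{multline}
\end{theorem}

The theorem follows from Lemma~\ref{l:exist} and the convergence result,
Theorem~\ref{th:conv}.

\begin{remark}[Scope]
The slope $L_0$ may be arbitrarily large, and $K_0$ need not be monotone in
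$\theta$. The proof does use $\varrho>0$, the positive definiteness of $\bbD$, and
$k_*>0$. We make no claim about the quasistatic case, the inviscid case, or a
complete loss of strength. Nor do we address uniqueness.
\end{remark}

\section{Regularization}\label{s:reg}

We add a viscosity $\eps\in(0,1)$ to the flow rule and truncate the thermal terms.
Put $\Theta_\eps=T_{1/\eps}\circ\Theta$. Below, $\partial H$ denotes the
subdifferential in the second variable.

\begin{problem}\label{p:eps}
Find
\begin{gather*}
v_\eps\in L^2(0,T;V)\cap H^1(0,T;V^*),\qquad
e_\eps\in H^1(0,T;L^2(\Omega;\bbS)),\\
\pi_\eps\in L^2(Q;\bbS_0),\qquad
w_\eps\in L^2(0,T;H^1(\Omega))\cap H^1(0,T;H^1(\Omega)^*),
\end{gather*}
with $(v_\eps,e_\eps,w_\eps)(0)=(v_0,e_0,T_{1/\eps}w_0)$, that satisfy the
boundary conditions of \eqref{system} and, in the weak sense,
\begin{subequations}\label{reg}
\begin{align}
&\varrho\dot v_\eps-\Div\sigma_\eps=f,\qquad
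 \sigma_\eps=\bbD\dot e_\eps+\bbC e_\eps-\Theta_\eps(w_\eps)\bbB,\label{reg-a}\\
&E(v_\eps)=\dot e_\eps+\pi_\eps,\qquad
 \dev\sigma_\eps-\eps\pi_\eps\in\partial H(w_\eps,\pi_\eps),\label{reg-b}\\
&\dot w_\eps-\Div(\bbM(w_\eps)\nabla w_\eps)=m_\eps
 :=T_{1/\eps}\xi_\eps-\Theta_\eps(w_\eps)\bbB{:}\dot e_\eps+T_{1/\eps}g .
 \label{reg-c}
\end{align}
\end{subequations}
Here $\xi_\eps=\bbD\dot e_\eps{:}\dot e_\eps+\hh_\eps+\eps|\pi_\eps|^2$ and
$\hh_\eps=H(w_\eps,\pi_\eps)$.
\end{problem}

Let $\cW_\eps$ be defined by \eqref{defW} with $(v_\eps,e_\eps,\sigma_\eps)$ in
place of $(v,e,\sigma)$. By \eqref{reg-b} we have
$\sigma_\eps{:}\pi_\eps=\hh_\eps+\eps|\pi_\eps|^2$. Testing \eqref{reg-a} by
$\varphi v_\eps$ therefore gives
\begin{equation}\label{mech-eps}
\cW_\eps(\varphi)=\int_Q\varphi\,\big(\hh_\eps+\eps|\pi_\eps|^2\big)
\qquad\text{for }\varphi\in C^1(\overline Q),\ \varphi(T)=0 .
\end{equation}

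\begin{lemma}[Existence of approximate solutions]\label{l:exist}
Problem~\ref{p:eps} has a solution, and every solution satisfies $w_\eps\ge0$.
\end{lemma}

\begin{proof}
Let $\Pi_s$ be the projection onto $K(s)$. The inclusion in \eqref{reg-b} says
that $\pi_\eps=A(w_\eps,\sigma_\eps)$, where
$A(s,\sigma)=\eps^{-1}(\dev\sigma-\Pi_s\dev\sigma)$. The map $A(s,\cdot)$ is
monotone and Lipschitz, and it vanishes at $0$. Hence
$S(s,\cdot)=(\bbD^{-1}+A(s,\cdot))^{-1}$ is Lipschitz and strongly monotone,
uniformly in $s$. Moreover $S(s,0)=0$, and $S$ is continuous in $s$.

Given $\bar w\in L^2(Q)$, replace $w_\eps$ by $\bar w$ in
\eqref{reg-a}--\eqref{reg-b}. These equations become
\begin{gather*}
\varrho\dot v=\Div\sigma+f,\qquad
\dot e=\bbD^{-1}\big(\sigma-\bbC e+\Theta_\eps(\bar w)\bbB\big),\\
\sigma=S\big(\bar w,\ E(v)+\bbD^{-1}(\bbC e-\Theta_\eps(\bar w)\bbB)\big).
\end{gather*}
This is an evolution equation for $(v,e)$ with a Lipschitz operator on
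$V\times L^2$. By Korn's inequality, the operator becomes strongly monotone after
adding a multiple of the identity of $L^2\times L^2$. So there is a unique
solution \cite[Ch.~8]{NPDE}, and it is bounded independently of $\bar w$.
Subtracting two such equations and using dominated convergence, we see that
$\dot e$, $\sigma$ and $\pi$ depend continuously in $L^2(Q)$ on $\bar w$.

Now solve the linear equation obtained from \eqref{reg-c} by inserting $\bar w$
into $\bbM$ and into the right-hand side. That right-hand side is bounded in
$L^2(Q)$ and depends continuously on $\bar w$. The solution $w$ therefore stays in
a bounded subset of $L^2(0,T;H^1)\cap H^1(0,T;(H^1)^*)$, which is relatively
compact in $L^2(Q)$. By uniqueness for the linear equation, $\bar w\mapsto w$ is
continuous. Schauder's theorem gives a fixed point.

Finally, $m_\eps\ge0$ on $\{w_\eps<0\}$. Testing \eqref{reg-c} by
$\min\{w_\eps,0\}$ gives $w_\eps\ge0$.
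\end{proof}

\begin{lemma}[A priori estimates]\label{l:apriori}
Let $1\le q<\frac{d+2}d$. There is a constant $C$, independent of $\eps$, such
that for all $a\ge0$ and $b>0$
\begin{subequations}
\begin{align}
&\|v_\eps\|_{L^\infty(0,T;L^2)}+\|e_\eps\|_{H^1(0,T;L^2)}
 +\|\sigma_\eps\|_{L^2(Q)}+\|\xi_\eps\|_{L^1(Q)}\le C,\label{ap1}\\
&\|w_\eps\|_{L^\infty(0,T;L^1)}+\|w_\eps\|_{L^q(Q)}
 +\|w_\eps\|_{L^r(0,T;W^{1,r})}\le C,\label{ap2}\\
&\|\dot w_\eps\|_{L^1(0,T;(W^{1,r'})^*)}\le C,\qquad
 \int_{\{a<w_\eps<a+b\}}|\nabla w_\eps|^2\le Cb .\label{ap3}
\end{align}
\end{subequations}
\end{lemma}

\begin{proof}
We follow \cite{BG,RR}. Testing \eqref{reg-a} by $v_\eps$ gives
\[
\frac{\rm d}{{\rm d}t}\int_\Omega\Big(\frac\varrho2|v_\eps|^2
+\frac12\bbC e_\eps{:}e_\eps\Big)+\int_\Omega\xi_\eps
=\int_\Omega\big(f\cdot v_\eps+\Theta_\eps(w_\eps)\bbB{:}\dot e_\eps\big).
\]
Add \eqref{reg-c} tested by $1$. The adiabatic terms cancel, and
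$T_{1/\eps}\xi_\eps\le\xi_\eps$. This bounds $v_\eps$ and $e_\eps$ in
$L^\infty(0,T;L^2)$, and $w_\eps$ in $L^\infty(0,T;L^1)$.

Put $Z=1+\|\Theta_\eps(w_\eps)\bbB\|^2_{L^2(Q)}$. The identity above and Young's
inequality yield $\|\xi_\eps\|_{L^1(Q)}+\|m_\eps\|_{L^1(Q)}\le CZ$. Testing
\eqref{reg-c} by $T_b((w_\eps-a)^+)$ then gives the second bound in \eqref{ap3},
with $CZb$ on the right.

Apply the Gagliardo--Nirenberg inequality
$\|y\|_{L^{2+2/d}}^{2+2/d}\le C\|y\|_{H^1}^2\|y\|_{L^1}^{2/d}$ to
$y=T_bw_\eps(t)$. We obtain
\[
|\{w_\eps>b\}|\le CZb^{-1-2/d},\qquad\text{hence}\qquad
\|w_\eps\|_{L^q(Q)}^q\le CZ .
\]
If $\bbB=0$, then $Z=1$. Otherwise, by \eqref{ass-om} we may take $q>2/\omega$.
Then $Z\le CZ^{2/(\omega q)}$, so $Z\le C$.

Next, $|\{|\nabla w_\eps|>a\}|\le Cba^{-2}+Cb^{-1-2/d}$. The choice
$b=a^{d/(d+1)}$ gives the bound in $L^r(0,T;W^{1,r})$. The bound on $\dot w_\eps$
follows from \eqref{reg-c}, because $r'>d$.
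\end{proof}

\begin{theorem}[Convergence of the viscoplastic approximations]\label{th:conv}
Under the assumptions of Theorem~\ref{th:main}, every sequence of solutions of
Problem~\ref{p:eps} with $\eps\to0$ has a subsequence that converges to an
energetic solution satisfying \eqref{total}. More precisely,
\[
v_\eps\to v\ \text{ in }L^2(Q),\qquad
w_\eps\to w\ \text{ in }L^q(Q)\ \text{ for }q<\tfrac{d+2}d .
\]
For every $T'<T$ we have $\dot e_\eps\to\dot e$, $\sigma_\eps\to\sigma$ and
$\sqrt\eps\,\pi_\eps\to0$ in $L^2((0,T')\times\Omega)$. Finally,
$\pi_\eps\to\pi$ weakly$^*$ as measures on $[0,T]\times(\Omega\cup\GD)$, and
$\hh_\eps\to\hh$ weakly$^*$ as measures on $[0,T)\times\overline\Omega$.
\end{theorem}

\noindent\textbf{Scheme of the proof.}
In Section~\ref{s:lower} we show that the momentum equation and stability alone
imply one inequality in \eqref{mech}. In Section~\ref{s:limit} we prove the
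estimates (a) and (b) of the Introduction and combine them with this inequality.

\section{Lower energy estimate}\label{s:lower}

\begin{proposition}\label{p:lower}
Let $(v,e,\pi)$ be admissible, $w\in L^r(0,T;W^{1,r}(\Omega))$ and
$\sigma\in L^2(Q;\bbS)$. Suppose that \eqref{mom} and \eqref{stab} hold. Then
\begin{equation}\label{lower}
\cW(\varphi)\le\int\varphi\dd\hh
\end{equation}
for every $\varphi=\varphi(t)\in C^1([0,T])$ with $\varphi\ge0$ and
$\varphi(T)=0$.
\end{proposition}

\begin{proof}
\emph{Smoothing in space.}
Cover $\overline\Omega$ by finitely many open sets $U_i$. Each is either compactly
contained in $\Omega$, in which case we put $\mathcal C_i=\R^d$, or as in
\eqref{geom} with a cone $\mathcal C_i$. Choose $0\le\phi_i\in C_c^\infty(U_i)$
with $\sum_i\phi_i=1$ on $\overline\Omega$, and probability densities
$\kappa_i\in C_c^\infty(\mathcal C_i)$. For a function $b$ on $\Omega$, extended
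by zero, put
\[
M_jb(x)=\sum_i\int\kappa_i(y)\,(\phi_ib)(x+y/j)\dd y .
\]
The operators $M_j$ preserve positivity, are uniformly bounded on $L^\infty$, and
converge strongly to the identity on $L^2(\Omega)$. For large $j$, the smooth
function $M_jb$ vanishes near $\GN$, by the second condition in \eqref{geom}. The
first condition gives two further properties.

\smallskip\noindent(P1) Let $\tau\in L^2(\Omega;\bbS)$ and
$F\in L^2(\Omega;\R^d)$ satisfy
$\int_\Omega\tau{:}E(\phi)=-\int_\Omega F\cdot\phi$ for all $\phi\in V$. Then
$\Div M_j\tau\to F$ in $L^2(\Omega)$. Indeed, the zero extensions satisfy
$\Div\tau=F$ in $\R^d\setminus\overline{\GD}$, and the points $x+y/j$ avoid
$\overline{\GD}$.

\smallskip\noindent(P2) Let $b\in W^{1,r}(\Omega)$, and let
$\chi\in C^\infty(\overline\Omega)$ vanish near $\GN$. Then
$\chi M_jb\to\chi b$ in $W^{1,r}(\Omega)$. Indeed, for large $j$ and
$x\in\Omega\cap U_i\cap\operatorname{supp}\chi$, the segment from $x$ to $x+y/j$
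meets neither $\GN$ nor $\GD$. It therefore stays in $\Omega$.

\smallskip\noindent
By dominated convergence, both properties carry over to the corresponding spaces
of time-dependent functions.

\smallskip\emph{Smoothing in time.}
Suppose first that $\varphi$ has compact support in $(0,T)$. Let $b^h$ denote the
convolution of $b$ in time with an even nonnegative mollifier of small width $h$.
Put $\tau_h=(\varphi\sigma^h)^h$. By \eqref{mom}, the field $\sigma^h(t)$
satisfies the hypothesis of (P1) with $F=\varrho\dot v^h(t)-f^h(t)$ for
$t\in\operatorname{supp}\varphi$. Hence \eqref{green} and (P1) give
\begin{align*}
\lim_{j\to\infty}\int M_j\tau_h{:}\dd\pi
&=-\int_Q\big(v\cdot\Div\tau_h+\tau_h{:}\dot e\big)\\
&=\int_Q\Big(\frac\varrho2|v^h|^2\dot\varphi
+\varphi\,(f^h\cdot v^h-\sigma^h{:}\dot e^h)\Big).
\end{align*}
The last expression tends to $\cW(\varphi)$ as $h\to0$.

\smallskip\emph{Use of stability.}
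Let $\{\zeta_l\}$ be dense in $\bbS_0$, and put $b_l=H(w,\zeta_l)$. These
functions are bounded and belong to $L^r(0,T;W^{1,r})$. Write
$\mathcal L_{j,h}b=M_j(\varphi b^h)^h$. For $\chi$ as in (P2), we have
$\chi\mathcal L_{j,h}b_l\to\chi\varphi b_l$ in $L^r(0,T;W^{1,r})$ as first
$j\to\infty$ and then $h\to0$. By Lemma~\ref{l:fine}(ii) and a diagonal argument,
there is a sequence $\mathcal L_n$ of these operators such that
\[
\int\mathcal L_n\sigma{:}\dd\pi\to\cW(\varphi),\qquad
\mathcal L_nb_l\to\varphi H(\tilde w,\zeta_l)\quad|\pi|\text{-a.e., for every }l .
\]
By \eqref{stab} and positivity, $\mathcal L_n\sigma{:}\zeta_l\le\mathcal L_nb_l$
everywhere, and $\dev\mathcal L_n\sigma$ is uniformly bounded. Therefore, at
$|\pi|$-a.e.\ point,
\[
\limsup_n\mathcal L_n\sigma{:}\zeta\le\varphi H(\tilde w,\zeta)
\qquad\text{for all }\zeta\in\bbS_0 .
\]
Take $\zeta={\rm d}\pi/{\rm d}|\pi|$ and apply Fatou's lemma. This proves
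\eqref{lower} for compactly supported $\varphi$.

\smallskip\emph{The end points.}
For general $\varphi$, use $\varphi\chi_n$, where $\chi_n\in C_c^\infty(0,T)$
increases to $1$ on $(0,1/n)$, decreases from $1$ on $(T-1/n,T)$, equals $1$ in
between, and satisfies $|\dot\chi_n|\le2n$. By \eqref{mom}, $v$ is weakly
continuous in $L^2(\Omega)$ and $v(0)=v_0$. Since also $\varphi(T)=0$,
\[
\liminf_n\int_Q|v|^2\varphi\dot\chi_n\ge\varphi(0)\|v_0\|_{L^2}^2 .
\]
Thus $\cW(\varphi)\le\liminf_n\cW(\varphi\chi_n)\le\int\varphi\dd\hh$.
\end{proof}

\section{Limit passage with $\eps\to0$ and proof of
Theorem~\ref{th:conv}}\label{s:limit}

\noindent\textbf{Step 0: selection of a subsequence.}
By \eqref{Hprop} and \eqref{ap1}, $\pi_\eps$ is bounded in $L^1(Q)$ and
$\sqrt\eps\,\pi_\eps$ is bounded in $L^2(Q)$. By Lemma~\ref{l:apriori} and the
Aubin--Lions--Simon theorem \cite{Simon}, along a subsequence we have
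\begin{subequations}\label{conv}
\begin{align}
&v_\eps\overset*\rightharpoonup v\ \text{ in }L^\infty(0,T;L^2),\qquad
 e_\eps\rightharpoonup e\ \text{ in }H^1(0,T;L^2),\\
&\pi_\eps\overset*\rightharpoonup\pi\ \text{ as measures on }
 [0,T]\times(\Omega\cup\GD),\\
&w_\eps\rightharpoonup w\ \text{ in }L^r(0,T;W^{1,r}),\qquad
 w_\eps\to w\ \text{ a.e.\ and in }L^q(Q),\\
&T_aw_\eps\rightharpoonup T_aw\ \text{ in }L^2(0,T;H^1)\ \text{ for every }a>0,\\
&\Theta_\eps(w_\eps)\bbB\to\Theta(w)\bbB\ \text{ in }L^2(Q),\qquad
 \sigma_\eps\rightharpoonup\sigma\ \text{ in }L^2(Q).\label{conv-th}
\end{align}
\end{subequations}
Here $q<\frac{d+2}d$ is arbitrary, and \eqref{conv-th} uses \eqref{ass-om}. The
limits satisfy $\sigma=\bbD\dot e+\bbC e-\Theta(w)\bbB$, $e(0)=e_0$ and
$0\le w\in L^\infty(0,T;L^1)$.

\medskip\noindent\textbf{Step 1: momentum equation and stability.}
Since $v_\eps=0$ on $\GD$, we have
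\begin{equation}\label{green-eps}
\int_Q\tau{:}\pi_\eps=-\int_Q\big(v_\eps\cdot\Div\tau+\tau{:}\dot e_\eps\big)
\end{equation}
for every $\tau\in L^2(0,T;H^1(\Omega;\bbS))$ vanishing near $\GN$. In the limit,
$(v,e,\pi)$ is admissible. Equation \eqref{mom} follows from \eqref{reg-a} by
linearity.

By \eqref{reg-b}, $(\sigma_\eps-\eps\pi_\eps){:}\zeta\le H(w_\eps,\zeta)$ for
every $\zeta\in\bbS_0$. Letting $\eps\to0$ gives \eqref{stab}. So
Proposition~\ref{p:lower} applies to the limit.

\medskip\noindent\textbf{Step 2: the hot spots.}
Fix $\delta=k_*/(2L)$. For $M>0$ and $\mu>0$, let $\vartheta$ be the Landes
regularization of $T_Mw$:
\[
\dot\vartheta=\mu\,(T_Mw-\vartheta),\qquad\vartheta(0)=\vartheta_{0,\mu}.
\]
We choose $\vartheta_{0,\mu}\in H^1(\Omega)$ with $0\le\vartheta_{0,\mu}\le M$,
such that $\vartheta_{0,\mu}\to T_Mw_0$ in $L^1(\Omega)$ and
$\mu^{-1}\|\vartheta_{0,\mu}\|_{H^1}^2\to0$ as $\mu\to\infty$. Then
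$0\le\vartheta\le M$, $\vartheta\in H^1(0,T;H^1)$, and $\vartheta\to T_Mw$ in
$L^2(0,T;H^1)$ as $\mu\to\infty$. Define
\[
\psi_\eps=T_\delta(w_\eps-\vartheta),\qquad
\alpha_\eps=|\psi_\eps|/\delta\in[0,1].
\]
The function $\alpha_\eps$ marks the places where $w_\eps$ deviates from the
regularized limit. In Steps 2--5, $o(1)$ denotes any quantity $R$ such that
\[
\limsup_{M\to\infty}\ \limsup_{\mu\to\infty}\ \limsup_{\eps\to0}|R|=0 .
\]

Since $\psi_\eps=T_\delta(T_{M+\delta}w_\eps-\vartheta)$, we have
\begin{equation}\label{psi}
\psi_\eps\ \xrightarrow{\ \eps\to0\ }\ \psi:=T_\delta(w-\vartheta)
\ \xrightarrow{\ \mu\to\infty\ }\ \psi^M:=T_\delta\big((w-M)^+\big).
\end{equation}
Both limits hold strongly in $L^2(Q)$ and weakly in $L^2(0,T;H^1)$, and the same
is true for the absolute values. By \eqref{ap3},
$\|\nabla\psi^M\|_{L^2(Q)}\le C$ uniformly in $M$. Moreover, $\psi^M$ and
$\nabla\psi^M$ vanish a.e.\ outside $\{w>M\}$, while $\nabla T_Mw$ vanishes a.e.\
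on that set. Consequently,
\begin{equation}\label{small}
\int_Q\alpha_\eps|F|=o(1)\ \text{ for every }F\in L^1(Q),\qquad
\int_Q\alpha_\eps^2|\nabla\vartheta|^2=o(1).
\end{equation}

Let $\varphi=\varphi(t)\in C^1([0,T])$ be nonincreasing, with $\varphi(T)=0$. Put
\[
X_\eps=\int_Q\varphi\,\Big(\frac{k_*}2\alpha_\eps|\pi_\eps|+\eps|\pi_\eps|^2
+\bbD(\dot e_\eps-\dot e){:}(\dot e_\eps-\dot e)\Big).
\]
We claim that
\begin{equation}\label{hot}
\int_Q\varphi\,|\nabla\alpha_\eps|^2\le C_0X_\eps+o(1),\qquad
C_0=\frac{2k^*}{k_*\,\mathsf m\,\delta}.
\end{equation}

To prove this, test \eqref{reg-c} by $\varphi\psi_\eps$. Let $J\ge0$ be the
primitive of $T_\delta$ with $J(0)=0$. The time derivative gives
\begin{multline*}
\int_0^T\varphi\,\langle\dot w_\eps,\psi_\eps\rangle\dd t
=-\int_Q\dot\varphi\,J(w_\eps-\vartheta)\\
-\varphi(0)\int_\Omega J(T_{1/\eps}w_0-\vartheta_{0,\mu})\dd x
+\int_Q\varphi\,\dot\vartheta\,\psi_\eps .
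\end{multline*}
The first term on the right is nonnegative. The second is $o(1)$, because
$J(s)\le\delta|s|$. As $\eps\to0$, the third tends to
$\mu\int_Q\varphi\,(T_Mw-\vartheta)\,T_\delta(w-\vartheta)$. This is nonnegative,
because $0\le\vartheta\le M$.

For the elliptic term we have
\[
\bbM(w_\eps)\nabla w_\eps\cdot\nabla\psi_\eps
\ge\mathsf m|\nabla\psi_\eps|^2
+\bbM(w_\eps)\nabla\vartheta\cdot\nabla\psi_\eps .
\]
Multiply the last summand by $\varphi$ and integrate. By \eqref{psi}, as
$\eps\to0$ and then $\mu\to\infty$ the result tends to
$\int_Q\varphi\,\bbM(w)\nabla T_Mw\cdot\nabla\psi^M=0$.

On the right-hand side of \eqref{reg-c}, the adiabatic term and $g$ contribute
$o(1)$, by \eqref{conv-th}, \eqref{ap1} and \eqref{small}. We arrive at
\[
\mathsf m\,\delta^2\int_Q\varphi\,|\nabla\alpha_\eps|^2
\le\delta\int_Q\varphi\,\alpha_\eps\xi_\eps+o(1).
\]
Finally,
\[
\alpha_\eps\xi_\eps\le k^*\alpha_\eps|\pi_\eps|+\eps|\pi_\eps|^2
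+2\bbD(\dot e_\eps-\dot e){:}(\dot e_\eps-\dot e)
+2\alpha_\eps\bbD\dot e{:}\dot e .
\]
The last term contributes $o(1)$ by \eqref{small}. This proves \eqref{hot}.

\medskip\noindent\textbf{Step 3: a lower bound for the plastic dissipation.}
We begin with a pointwise inequality. Let $\tau\in K(s')$ and
$\alpha=\min\{1,|s-s'|/\delta\}$. Then
\begin{equation}\label{point}
H(s,\zeta)\ge(1-\alpha)\,\tau{:}\zeta+\frac{k_*}2\,\alpha|\zeta|
\qquad\text{for all }\zeta\in\bbS_0 .
\end{equation}
For $\alpha=1$ this follows from \eqref{Hprop}. For $\alpha<1$, \eqref{Hprop}
gives
\[
H(s,\zeta)=(1-\alpha)H(s,\zeta)+\alpha H(s,\zeta)
\ge(1-\alpha)\big(\tau{:}\zeta-L\delta\alpha|\zeta|\big)+\alpha k_*|\zeta| ,
\]
and $L\delta=k_*/2$.

Next we construct test stresses. Let $\gamma(s,n)=\inf\{a>0:n\in aK(s)\}$ be the
gauge of $K(s)$, and let
\[
P(s,n)=\frac n{\max\{1,\gamma(s,n)\}}\in K(s),\qquad n\in\bbS_0 .
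\]
We have $K(s)\subset(1+L|s-s'|/k_*)K(s')$. Hence $\gamma$ and $P$ are Lipschitz in
$(s,n)$ as long as $n$ stays bounded. Let $\mathcal N$ be the set of fields
$n\in C^1(\overline Q;\bbS_0)$ vanishing near $\GN$. For every
$0\le\varphi\in C^1(\overline Q)$,
\begin{equation}\label{sup}
\sup_{n\in\mathcal N}\int\varphi\,P(\tilde w,n){:}\dd\pi=\int\varphi\dd\hh .
\end{equation}
The inequality ``$\le$'' is clear. For the converse, let $n_0$ be the element of
least norm in $\partial H(\tilde w,{\rm d}\pi/{\rm d}|\pi|)\subset K(\tilde w)$.
This is a bounded Borel field with $P(\tilde w,n_0)=n_0$. Approximate it
$|\pi|$-a.e.\ by elements of $\mathcal N$ and use dominated convergence.

Fix $n\in\mathcal N$ and $0\le\varphi\in C^1(\overline Q)$, and put
$\tau=P(\vartheta,n)$. This field vanishes near $\GN$, and it satisfies
$|\tau|\le k^*$ and $|\nabla\tau|\le C_n(1+|\nabla\vartheta|)$. By \eqref{point}
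with $s=w_\eps$ and $s'=\vartheta$,
\begin{equation}\label{three}
\int_Q\varphi\,\hh_\eps\ge\int_Q\varphi\,\tau{:}\pi_\eps
-\int_Q\varphi\,\alpha_\eps\tau{:}\pi_\eps
+\frac{k_*}2\int_Q\varphi\,\alpha_\eps|\pi_\eps| .
\end{equation}

Consider the first term on the right. By \eqref{green-eps} and
Lemma~\ref{l:fine}(iii), it tends to
$\int\varphi\,P(\tilde\vartheta,n){:}\dd\pi$ as $\eps\to0$. By
Lemma~\ref{l:fine}(ii) and dominated convergence, this tends to
$\int\varphi\,P(\tilde w,n){:}\dd\pi$ as $\mu\to\infty$ and then $M\to\infty$.

For the second term, apply \eqref{green-eps} to $\varphi\alpha_\eps\tau$:
\begin{align*}
-\int_Q\varphi\,\alpha_\eps\tau{:}\pi_\eps
={}&\int_Q\alpha_\eps\big(v_\eps\cdot\Div(\varphi\tau)
 +\varphi\,\tau{:}\dot e_\eps\big)\\
&+\int_Q\varphi\,\tau v\cdot\nabla\alpha_\eps
+\int_Q\varphi\,\tau(v_\eps-v)\cdot\nabla\alpha_\eps .
\end{align*}
The first integral on the right is $o(1)$, by \eqref{ap1} and \eqref{small}. In
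the second, $\tau v$ does not depend on $\eps$ and converges strongly in $L^2(Q)$
as $\mu\to\infty$. By \eqref{psi}, this integral tends to
$\delta^{-1}\int_Q\varphi\,P(T_Mw,n)v\cdot\nabla\psi^M$. The modulus of this limit
is at most $C\|v\|_{L^2(\{w>M\})}$, so the second integral is also $o(1)$. Thus
\eqref{three} becomes
\begin{multline}\label{lsc}
\int_Q\varphi\,\hh_\eps\ge\int\varphi\,P(\tilde w,n){:}\dd\pi
+\frac{k_*}2\int_Q\varphi\,\alpha_\eps|\pi_\eps|\\
-k^*\int_Q\varphi\,|v_\eps-v|\,|\nabla\alpha_\eps|+o(1).
\end{multline}
The constant in front of the last integral does not depend on $n$.

\medskip\noindent\textbf{Step 4: strong convergence.}
We now choose
\[
\varphi=\varphi_0(t):=(T-t)\,{\rm e}^{-\lambda t},\qquad
\lambda=(k^*)^2C_0/\varrho .
\]
Then $-\dot\varphi_0={\rm e}^{-\lambda t}+\lambda\varphi_0$. By the weak
convergences \eqref{conv},
\begin{multline*}
\cW(\varphi_0)-\cW_\eps(\varphi_0)
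=\int_Q(-\dot\varphi_0)\frac\varrho2|v_\eps-v|^2\\
+\int_Q\varphi_0\,(\sigma_\eps-\sigma){:}(\dot e_\eps-\dot e)+o(1).
\end{multline*}
Insert the constitutive law into the last integral. The thermal stresses
contribute $o(1)$, by \eqref{conv-th}. Since $e_\eps(0)=e(0)$, the elastic
stresses contribute
$\frac12\int_Q(-\dot\varphi_0)\,\bbC(e_\eps-e){:}(e_\eps-e)\ge0$.

On the other hand, \eqref{lower} and \eqref{mech-eps} give
\[
\cW(\varphi_0)-\cW_\eps(\varphi_0)\le\int\varphi_0\dd\hh
-\int_Q\varphi_0\,\big(\hh_\eps+\eps|\pi_\eps|^2\big).
\]
Combine these two relations with \eqref{lsc}. We find
\begin{multline}\label{gron}
\int_Q(-\dot\varphi_0)\frac\varrho2|v_\eps-v|^2+X_\eps\\
\le k^*\int_Q\varphi_0\,|v_\eps-v|\,|\nabla\alpha_\eps|+\Delta(n)+o(1),
\end{multline}
where $\Delta(n)=\int\varphi_0\dd\hh-\int\varphi_0P(\tilde w,n){:}\dd\pi$.

By Young's inequality and \eqref{hot},
\[
k^*\int_Q\varphi_0\,|v_\eps-v|\,|\nabla\alpha_\eps|
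\le\frac{\lambda\varrho}2\int_Q\varphi_0\,|v_\eps-v|^2+\frac12X_\eps+o(1).
\]
Both integral terms are absorbed by the left-hand side of \eqref{gron}. We then
drop the nonnegative part of $X_\eps$ that contains $\alpha_\eps$. What remains on
the left does not depend on $\mu$ or $M$, so
\begin{multline*}
\limsup_{\eps\to0}\int_Q\Big(\varrho\,{\rm e}^{-\lambda t}|v_\eps-v|^2
+\varphi_0\,\eps|\pi_\eps|^2\\
+\varphi_0\,\bbD(\dot e_\eps-\dot e){:}(\dot e_\eps-\dot e)\Big)\le2\Delta(n).
\end{multline*}
By \eqref{sup}, $\inf_{n\in\mathcal N}\Delta(n)=0$. Therefore
\begin{equation}\label{strong}
v_\eps\to v,\qquad\sqrt{\varphi_0}\,\dot e_\eps\to\sqrt{\varphi_0}\,\dot e,\qquad
\sqrt{\eps\varphi_0}\,\pi_\eps\to0\qquad\text{in }L^2(Q).
\end{equation}
Together with \eqref{conv-th}, this gives $\sigma_\eps\to\sigma$ in
$L^2((0,T')\times\Omega)$ for every $T'<T$.

\medskip\noindent\textbf{Step 5: convergence of the dissipation and mechanical
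energy equality.}
Let $\bar\hh$ be any weak$^*$ limit point of $\hh_\eps$ in the space of measures
on $\overline Q$. For fixed $\mu$ and $M$, $\nabla\alpha_\eps$ is bounded in
$L^2(Q)$. By \eqref{strong}, the last integral in \eqref{lsc} is now $o(1)$. Hence
\eqref{lsc} and \eqref{sup} give $\int\varphi\dd\bar\hh\ge\int\varphi\dd\hh$ for
all $0\le\varphi\in C^1(\overline Q)$. That is, $\bar\hh\ge\hh$.

Conversely, \eqref{mech-eps}, \eqref{strong} and \eqref{lower} yield
\[
\int\varphi_0\dd\bar\hh=\lim_{\eps\to0}\cW_\eps(\varphi_0)=\cW(\varphi_0)
\le\int\varphi_0\dd\hh .
\]
Since $\varphi_0>0$ on $[0,T)$, we conclude that $\bar\hh=\hh$ on
$[0,T)\times\overline\Omega$. This is the asserted convergence of $\hh_\eps$.

Now let $\varphi\in C^1(\overline Q)$ vanish near $t=T$. By Step~4,
$\cW_\eps(\varphi)\to\cW(\varphi)$. So \eqref{mech-eps} passes to the limit and
gives \eqref{mech}.

\medskip\noindent\textbf{Step 6: passage to the limit in the enthalpy equation.}
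We first check that the truncation of $\xi_\eps$ disappears. Fix $T'<T$, and let
$A_\eps=\{\xi_\eps>1/\eps\}\cap((0,T')\times\Omega)$. By \eqref{ap1},
$|A_\eps|\le C\eps$. Hence
\[
\int_{A_\eps}\xi_\eps\le\int_{A_\eps}\bbD\dot e_\eps{:}\dot e_\eps
+C\|\sqrt\eps\,\pi_\eps\|_{L^2(A_\eps)}+\|\sqrt\eps\,\pi_\eps\|_{L^2(A_\eps)}^2 ,
\]
and the right-hand side tends to $0$ by \eqref{strong}. By Steps 4 and 5, it
follows that
\[
m_\eps\overset*\rightharpoonup\hh+\bbD\dot e{:}\dot e-\Theta(w)\bbB{:}\dot e+g
\qquad\text{as measures on }[0,T)\times\overline\Omega .
\]
By \eqref{conv}, $\bbM(w_\eps)\nabla w_\eps\rightharpoonup\bbM(w)\nabla w$ in
$L^1(Q)$. Thus \eqref{reg-c} passes to the limit and gives \eqref{enth}. So
$(v,e,\pi,w)$ is an energetic solution.

Finally, take $\varphi=\varphi(t)$ in \eqref{mech} and \eqref{enth}, and eliminate
$\int\varphi\dd\hh$. The viscous and adiabatic terms cancel, and we obtain
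\begin{multline*}
-\int_Q\dot\varphi\,\Big(\frac\varrho2|v|^2+\frac12\bbC e{:}e+w\Big)\\
=\varphi(0)\int_\Omega\Big(\frac\varrho2|v_0|^2+\frac12\bbC e_0{:}e_0+w_0\Big)\dd x
+\int_Q\varphi\,(f\cdot v+g).
\end{multline*}
This is \eqref{total}. The proofs of Theorems~\ref{th:conv} and~\ref{th:main} are
complete.\hfill$\Box$

\end{document}
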